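\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\sI}{{\mathcal I}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\nwd}{\operatorname{nwd}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{discussion}[thm]{Discussion}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{shan}[thm]{Standing Hypotheses and Notation}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Tychonoff Expansions from a Single Saturated Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,\sT)$ be a crowded, maximally resolvable Tychonoff space with
$S(X,\sT)\leq\Delta(X,\sT)=\kappa$. Comfort and Hu proved in ZFC that
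each of five patterns of resolvability occurs in some Tychonoff
expansion $\sU$ of $\sT$ with $S(X,\sU)\leq\Delta(X,\sU)=\kappa$:
($i=1$)~$\omega$-resolvability without maximal resolvability;
($i=2$)~$\tau$-resolvability exactly for $\tau<\kappa'$, where $\kappa'$
is any given regular cardinal with $S(X,\sT)\leq\kappa'\leq\kappa$;
($i=3$)~maximal resolvability without extraresolvability;
($i=4$)~extraresolvability without maximal resolvability;
($i=5$)~maximal resolvability and extraresolvability without strong
extraresolvability. We give a short proof in which one construction,
with two cardinal parameters, yields all five. Zorn's lemma supplies a
saturated ideal, and the expansion is then defined in one step on the
whole of $X$. In every case the Souslin number is preserved.

{\sl MSC Primary 54A10; Secondary 54A25, 03E05}
\end{abstract}

\section{Introduction, Terminology and Notation}

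Ceder and Pearson~\cite{cp} asked whether $\omega$-resolvability implies
maximal resolvability. Tychonoff counterexamples in ZFC were found by
Juh\'asz, Soukup and Szentmikl\'ossy~\cite{jss}. Comfort and
Hu~\cite{ch}(4.2) then showed that counterexamples to this and several
related implications can be reached by enlarging the topology of any
space of the kind described in the Abstract. Our purpose is to give a
simple proof of their theorem, which appears below as
Theorem~\ref{main}. The argument, and what it owes to earlier work, is
compared with the original in Discussion~\ref{credit}.

\begin{notation}
{\rm
Spaces are nonempty. An {\it expansion} of a topology $\sT$ on $X$ is a
topology $\sU\supseteq\sT$ on $X$, and a {\it crowded} space is one
without isolated points. For a space $X$,

$\Delta(X)$ is the least size of a nonempty open set;

$\nwd(X)$ is the least size of a set which is not nowhere dense; and

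$S(X)$, the {\it Souslin number}, is the least cardinal $\mu$ for which
$X$ does not have $\mu$ pairwise disjoint nonempty open sets.

\noindent Note that $\nwd(X)\leq\Delta(X)$. We write $D(\tau)$ for the
cardinal $\tau$ with the discrete topology, and $[X]^{<\kappa}$ for the
family of subsets of $X$ of size less than $\kappa$. An {\it ideal} on
$X$ is a nonempty family of subsets of $X$ closed under subsets and
finite unions.
}
\end{notation}

\begin{definition}
{\rm
A space $X$ is called
\begin{itemize}
\item[(i)] {\it $\tau$-resolvable} (Hewitt~\cite{hewitt} for $\tau=2$,
Ceder~\cite{ceder}) if it has $\tau$ pairwise disjoint dense subsets,
and {\it maximally resolvable} if this holds for $\tau=\Delta(X)$;
\item[(ii)] {\it almost $\tau$-resolvable} (see \cite{jshs}) if it has
$\tau$ dense subsets whose pairwise intersections are nowhere dense, and
{\it extraresolvable} (Malykhin) if this holds for $\tau=\Delta(X)^+$;
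\item[(iii)] {\it strongly extraresolvable} (Comfort and
Garc\'{\i}a-Ferreira~\cite{cg}) if it has $\Delta(X)^+$ dense subsets
whose pairwise intersections have size less than $\nwd(X)$.
\end{itemize}
}
\end{definition}

\begin{remark}\label{classical}
{\rm
Apart from Zorn's lemma we quote only three classical results, each of
which is used also in \cite{ch}.

(A) (Hewitt--Marczewski--Pondiczery; \cite{engel}(2.3.15).) If
$\kappa\geq\omega$, a product of at most $2^\kappa$ spaces of density at
most $\kappa$ has density at most $\kappa$.

(B) (The $\Delta$-system lemma; \cite{kunen}(II.1.6).) If $\mu$ is
regular and uncountable and $F_\xi$ ($\xi<\mu$) are finite sets, there
are $A\subseteq\mu$ of size $\mu$ and a set $F$ such that
$F_\xi\cap F_\eta=F$ for all distinct $\xi,\eta\in A$.

(C) (Erd\H{o}s--Tarski~\cite{et}.) The Souslin number of an infinite
Hausdorff space is regular and uncountable.
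}
\end{remark}

\begin{definition}\label{cells}
{\rm
Let $(X,\sT)$ be a space and let $f=(f_t)_{t\in T}$ be a family of
functions $f_t:X\to\kappa_t$, each $\kappa_t\geq2$ a cardinal. A {\it
condition on} $T$ is a function $s$ with finite domain
$\dom s\subseteq T$ such that $s(t)<\kappa_t$ for $t\in\dom s$. An {\it
$f$-cell} is a set of the form
$$[U,s]_f:=\{x\in U:f_t(x)=s(t)\mbox{ for all }t\in\dom s\},$$
with $\emptyset\neq U\in\sT$ and $s$ a condition on $T$.
}
\end{definition}

The intersection of $[U,s]_f$ and $[V,r]_f$ is the $f$-cell
$[U\cap V,s\cup r]_f$ if $U$ meets $V$ and $s\cup r$ is a function;
otherwise it is empty. So the $f$-cells form a base for an expansion
$\sT_f$ of $\sT$. If $\sT$ is Tychonoff then so is $\sT_f$, because
$x\mapsto(x,(f_t(x))_{t\in T})$ embeds $(X,\sT_f)$ in
$(X,\sT)\times\prod_{t\in T}D(\kappa_t)$.

The next two lemmas are standard.

\begin{lemma}\label{exist}
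Let $(X,\sT)$ be $\kappa$-resolvable with $\kappa\geq\omega$, let
$|T|\leq2^\kappa$, and let $2\leq\kappa_t\leq\kappa$ for $t\in T$. Then
there are functions $f_t:X\to\kappa_t$ $(t\in T)$ such that every
$f$-cell has size at least $\kappa$.
\end{lemma}

Proof. Partition $X$ into dense sets $D_\eta$ ($\eta<\kappa$). By (A) we
may list a dense subset of $\prod_{t\in T}D(\kappa_t)$ as
$\{y_\eta:\eta<\kappa\}$, each point being repeated $\kappa$ times. Put
$f_t(x):=y_\eta(t)$ for $x\in D_\eta$. Given an $f$-cell $[U,s]_f$,
there are $\kappa$ indices $\eta$ for which $y_\eta$ extends $s$, and
for each of these the cell contains the nonempty set
$U\cap D_\eta$.~$\square$

\begin{lemma}\label{cc}
With $f$ as in Definition~{\rm\ref{cells}}, let $\mu\geq S(X,\sT)$ be
regular and uncountable, with $\kappa_t<\mu$ for all $t\in T$. If
$C_\xi$ $(\xi<\mu)$ are $f$-cells, then $C_\xi\cap C_\eta$ is an
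$f$-cell for some $\xi\neq\eta$.
\end{lemma}

Proof. Write $C_\xi=[U_\xi,s_\xi]_f$, and apply (B) to the sets
$\dom s_\xi$ to get $A$ and $F$. There are fewer than $\mu$ conditions
with domain $F$, so we may shrink $A$, keeping $|A|=\mu$, until all
$s_\xi$ ($\xi\in A$) agree on $F$. Then $s_\xi\cup s_\eta$ is a function
for all $\xi,\eta\in A$. Since $S(X,\sT)\leq\mu$, there are distinct
$\xi,\eta\in A$ with $U_\xi\cap U_\eta\neq\emptyset$.~$\square$

\section{The Ideal and the Expansion: From $\sT$ to $\sU$}

We work with one family $f$ whose indices fall into three groups. The
functions indexed by $P$ will provide disjoint dense sets, and those
indexed by $Q$ will provide dense sets with nowhere dense intersections.
Only those indexed by $R$, slightly altered, will be made continuous.

\begin{shan}\label{shan}~
{\rm

(1) $(X,\sT)$ is a crowded, maximally resolvable Tychonoff space,
$\kappa=\Delta(X,\sT)$, and $W\in\sT$ is fixed with $|W|=\kappa$.

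(2) $\lambda$ is a regular cardinal with
$S(X,\sT)\leq\lambda\leq\kappa^+$, and $\theta$ is a cardinal with
$1\leq\theta\leq2^\kappa$. (Thus $\kappa$ is infinite, and $\lambda$ is
uncountable by (C).)

(3) $T$ is the disjoint union of sets $P$, $Q$ and $R$. The family
$(\kappa_p)_{p\in P}$ lists, once each, the cardinals $\tau$ with
$2\leq\tau<\lambda$. Further $|Q|=\theta$, $|R|=2^\kappa$, and
$\kappa_t=2$ for $t\in Q\cup R$.

(4) $f=(f_t)_{t\in T}$ is given by Lemma~\ref{exist}, and
$L_q:=f_q^{-1}(1)$ for $q\in Q$.
}
\end{shan}

Part (c) of the following lemma says that the ideal $\sI$ is
$\lambda$-saturated. All the negative assertions of the Abstract will
come from it.

\begin{lemma}\label{ideal}
{\rm [Hypotheses as in \ref{shan}.]} There is an ideal $\sI$ on $X$ such
that

{\rm (a)} $[X]^{<\kappa}\subseteq\sI$;

{\rm (b)} a set $E\subseteq X$ lies outside $\sI$ if and only if
$C\setminus E\in\sI$ for some $f$-cell $C$; and

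{\rm (c)} if $E_\xi\subseteq X$ and $E_\xi\notin\sI$ for all
$\xi<\lambda$, then $E_\xi\cap E_\eta\notin\sI$ for some $\xi\neq\eta$.
\end{lemma}

Proof. No $f$-cell belongs to the ideal $[X]^{<\kappa}$. By Zorn's lemma
this ideal extends to an ideal $\sI$ maximal among those to which no
$f$-cell belongs. Then (a) holds.

(b) If $E\notin\sI$, then by maximality some $f$-cell $C$ belongs to the
ideal generated by $\sI\cup\{E\}$; that is, $C\setminus E\in\sI$.
Conversely, $C\setminus E$ and $E$ cannot both belong to $\sI$, since
$C$ does not.

(c) Choose $f$-cells $C_\xi$ with $C_\xi\setminus E_\xi\in\sI$. By
Lemma~\ref{cc} there are $\xi\neq\eta$ such that $C:=C_\xi\cap C_\eta$
is an $f$-cell. Then $C\setminus(E_\xi\cap E_\eta)\in\sI$, and (b)
applies.~$\square$

\begin{definition}\label{expansion}
{\rm
Fix $\sI$ as in Lemma~\ref{ideal} and put
$$\sN:=\{N\in\sI:N\subseteq W\}\cup
\{L_a\cap L_b:a,b\in Q,\ a\neq b\}.$$
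Since $0<|\sN|\leq2^\kappa$ we may write $\sN=\{N_t:t\in R\}$, each
member being listed infinitely often. For $t\in R$ define $g_t:X\to2$ by
$$g_t(x):=\begin{cases}0&\mbox{if }x\in N_t,\\
f_t(x)&\mbox{if }x\notin N_t.\end{cases}$$
With $g:=(g_t)_{t\in R}$, our expansion is $\sU:=\sT_g$.
}
\end{definition}

Thus $\sU$ is a Tychonoff expansion of $\sT$ with the $g$-cells as a
base. For $\emptyset\neq U\in\sT$ and $r$ a condition on $R$ we have
\begin{equation}\tag{$*$}
[U,r]_f\setminus[U,r]_g\subseteq\bigcup_{t\in\dom r}N_t.
\end{equation}

\begin{lemma}\label{props}
{\rm [Hypotheses as in \ref{shan} and \ref{expansion}.]}

{\rm (a)} If $B$ is a $g$-cell, $p\in P$, $\alpha<\kappa_p$ and
$q\in Q$, then $|B\cap f_p^{-1}(\alpha)\cap L_q|\geq\kappa$. In
particular every $g$-cell has size at least $\kappa$.

{\rm (b)} Every member of $\sN$ is nowhere dense in $(X,\sU)$.

{\rm (c)} If $\theta=1$, every nowhere dense subset of $(X,\sU)$ belongs
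to $\sI$.
\end{lemma}

Proof. (a) Let $B=[U,r]_g$. Extend $r$ to a condition $s$ on $T$ as
follows. Put $s(p):=\alpha$ and $s(q):=1$. For each $t\in\dom r$ with
$N_t\notin\sI$, write $N_t=L_a\cap L_b$ with $a\neq b$, the names chosen
so that $a\neq q$, and put $s(a):=0$.

The $f$-cell $C:=[U,s]_f$ lies in
$[U,r]_f\cap f_p^{-1}(\alpha)\cap L_q$, and it misses every $N_t$
($t\in\dom r$) which is not in $\sI$. So $C\setminus B\in\sI$ by $(*)$.
By Lemma~\ref{ideal}(b) the set $B\cap f_p^{-1}(\alpha)\cap L_q$ is not
in $\sI$, and hence it has size at least $\kappa$.

(b) Given $N\in\sN$ and a $g$-cell $[U,r]_g$, choose
$t\in R\setminus\dom r$ with $N_t=N$. The open set
$[U,r\cup\{(t,1)\}]_g\subseteq[U,r]_g$ is nonempty by (a), and it misses
$N$ because $g_t=0$ on $N$.

(c) Here $\sN\subseteq\sI$. Let $E\subseteq X$ with $E\notin\sI$, and
choose an $f$-cell with $[U,s]_f\setminus E\in\sI$. We show that the
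$\sU$-closure of $E$ contains the nonempty open set $[U,s|R]_g$, where
$s|R$ is the restriction of $s$ to $R$.

Let $[V,r]_g$ be any $g$-cell which meets $[U,s|R]_g$. Then $U$ meets
$V$ and $s\cup r$ is a function, so $C:=[U,s]_f\cap[V,r]_f$ is an
$f$-cell. We have $C\setminus E\in\sI$, and $C\setminus[V,r]_g\in\sI$ by
$(*)$. Since $C\notin\sI$, the set $E$ meets $[V,r]_g$.~$\square$

\begin{discussion}\label{credit}
{\rm
The individual devices used above have precedents. Comfort and
Hu~\cite{ch}, developing the $\mathcal{KID}$ method of Hu~\cite{hu},
transfer an independent family to $X$ along a dense partition, as in
Lemma~\ref{exist}. Their recursively chosen family
$\widetilde{\mathcal M}$ (\cite{ch}(2.9)) is the closest relative of
$\sI$; in dual form, $\sI$ is a familiar object, a maximal filter of
dense subsets of $(X,\sT_f)$. Independent families are altered on
prescribed sets in \cite{jss}(3.3) and in \cite{ch}, where the device is
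credited to Eckertson~\cite{eck}; Lipin~\cite{lipin}(\S3), within a
recursion, resets a coordinate to a constant as we do. Reserving part of
an independent family to supply dense sets, and bounding resolvability
by a $\Delta$-system argument, belong to the method of
$\mathcal D$-forced spaces \cite{jss}, \cite{jshs}. The sets
$L_a\cap L_b$, and the way they are avoided in Lemma~\ref{props}(a), are
due to Juh\'asz, Shelah and Soukup~\cite{jshs}.

The papers \cite{jss}, \cite{jshs} and \cite{lipin} construct particular
spaces; for the theorem on expansions we know of no earlier proof but
that of \cite{ch}. The present one is simpler for three reasons.

(a) One ideal is chosen against all the coordinates in $P\cup Q\cup R$
together, and dense sets are counted modulo that ideal rather than in
the new topology. The count is unaffected when the sets $L_a\cap L_b$
are made nowhere dense as well. This replaces the five separate
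constructions of \cite{ch}(\S3), including the auxiliary expansion of
(3.7), the analysis built on it in (3.9), and the three successive
expansions of (3.10).

(b) Sets are made merely nowhere dense, not closed and discrete, and the
sets of size less than $\kappa$ are simply put into the ideal. So we
need neither the small-set-separating families of \cite{ch}(1.6, 1.9)
nor the comparison of interiors in two topologies by means of discrete
sets, \cite{ch}(2.10, 2.11).

(c) Of the members of $\sI$, only the subsets of $W$ are listed. Hence
$2^\kappa$ coordinates suffice however large $X$ may be, and the
decomposition and reassembly of $X$ in \cite{ch}(\S4) are not needed.
}
\end{discussion}

\section{The Ideal and the Expansion: Applications}

We first record what the construction gives for arbitrary $\lambda$ and
$\theta$. Items ($i=1$) through ($i=5$) of the Abstract are five choices
of these parameters.

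\begin{theorem}\label{general}
Suppose that the crowded Tychonoff space $(X,\sT)$ is maximally
resolvable, and put $\kappa=\Delta(X,\sT)$. For every regular $\lambda$
with $S(X,\sT)\leq\lambda\leq\kappa^+$ and every cardinal $\theta$ with
$1\leq\theta\leq2^\kappa$, some Tychonoff expansion $\sU$ of $\sT$ has
these properties:

{\rm (a)} $\Delta(X,\sU)=\kappa$ and $S(X,\sU)=S(X,\sT)$;

{\rm (b)} $(X,\sU)$ is $\tau$-resolvable for all $\tau<\lambda$, and is
almost $\theta$-resolvable;

{\rm (c)} if $E_\xi$ $(\xi<\lambda)$ are dense in $(X,\sU)$, then
$|E_\xi\cap E_\eta|\geq\kappa$ for some $\xi\neq\eta$; and

{\rm (d)} if $\theta=1$, then $(X,\sU)$ is not almost
$\lambda$-resolvable.
\end{theorem}

Proof. Let $\sU$ be the expansion of Definition~\ref{expansion}.

(a) Every $g$-cell has size at least $\kappa$, and $W\in\sU$, so
$\Delta(X,\sU)=\kappa$. By (C) we may apply Lemma~\ref{cc} to $g$ with
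$\mu=S(X,\sT)$. As $g$-cells are nonempty, no $\mu$ of them are pairwise
disjoint, so $S(X,\sU)\leq S(X,\sT)$. The reverse inequality follows
from $\sT\subseteq\sU$.

(b) For $2\leq\tau<\lambda$ take $p\in P$ with $\kappa_p=\tau$. By
Lemma~\ref{props}(a) the $\tau$ disjoint sets $f_p^{-1}(\alpha)$ are
$\sU$-dense. So are the $\theta$ sets $L_q$, and their pairwise
intersections are nowhere dense by Lemma~\ref{props}(b).

(c) and (d) No $\sU$-dense set $E$ belongs to $\sI$. For otherwise
$E\cap W$ would belong to $\sN$ and so be nowhere dense, although it is
dense in the nonempty open set $W$. Therefore, given $\sU$-dense sets
$E_\xi$ ($\xi<\lambda$), Lemma~\ref{ideal}(c) yields $\xi\neq\eta$ with
$E_\xi\cap E_\eta\notin\sI$. This intersection has size at least
$\kappa$ by Lemma~\ref{ideal}(a), and if $\theta=1$ it is not nowhere
dense by Lemma~\ref{props}(c).~$\square$

\begin{theorem}[Comfort and Hu]\label{main}
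Suppose that the crowded Tychonoff space $(X,\sT)$ is maximally
resolvable and that $S(X,\sT)\leq\Delta(X,\sT)=\kappa$. Then for
$1\leq i\leq5$ the topology $\sT$ has a Tychonoff expansion $\sU_i$ with
$$S(X,\sU_i)=S(X,\sT)\leq\kappa=\Delta(X,\sU_i)$$
and with the following behavior.

{\rm ($i=1$)} $(X,\sU_1)$ is $\omega$-resolvable and is not maximally
resolvable.

{\rm ($i=2$)} For a regular $\kappa'$ given in advance with
$S(X,\sT)\leq\kappa'\leq\kappa$, the space $(X,\sU_2)$ is
$\tau$-resolvable whenever $\tau<\kappa'$ and is not
$\kappa'$-resolvable.

{\rm ($i=3$)} $(X,\sU_3)$ is maximally resolvable and is not
extraresolvable.

{\rm ($i=4$)} $(X,\sU_4)$ is extraresolvable and is not maximally
resolvable.

{\rm ($i=5$)} $(X,\sU_5)$ is both maximally resolvable and
extraresolvable, and is not strongly extraresolvable.
\end{theorem}

Proof. By (C) the cardinal $\sigma:=S(X,\sT)$ is regular, and
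$\omega<\sigma\leq\kappa$. Let $\sU_i$ be given by Theorem~\ref{general}
with these parameters:
$$\begin{array}{c|ccccc}
i&1&2&3&4&5\\ \hline
\lambda&\sigma&\kappa'&\kappa^+&\sigma&\kappa^+\\
\theta&1&1&1&2^\kappa&2^\kappa
\end{array}$$
The values of $S$ and $\Delta$ come from \ref{general}(a). All the
positive assertions come from \ref{general}(b), since $\omega<\sigma$
and $\kappa<\kappa^+\leq2^\kappa$.

For $i=1,2,4$, the space is not $\lambda$-resolvable by
\ref{general}(c); since $\lambda\leq\kappa$, it is not maximally
resolvable either. For $i=3$ it is not extraresolvable by
\ref{general}(d). For $i=5$, by \ref{general}(c), any $\kappa^+$ dense
sets include two whose intersection has size at least
$\kappa\geq\nwd(X,\sU_5)$, so the space is not strongly
extraresolvable.~$\square$

\begin{remarks}
{\rm
(a) In \cite{ch}(3.1), item ($i=1$) is stated for a space assumed only
to be $\omega$-resolvable. As is observed there, this is no more
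general: if the space is not maximally resolvable, $\sT$ itself serves.
If it is, then $(X,\sU_1)$ is not $S(X,\sT)$-resolvable, which is the
additional conclusion of that theorem.

(b) The expansion built for ($i=2$) in \cite{ch}(3.3) has Souslin number
$\kappa'$ rather than $S(X,\sT)$. That variant is also available. Before
choosing $f$, adjoin to $R$ a new copy of $P$, with the same cardinals
$\kappa_t$, and put $N_t:=\emptyset$ for the new indices. Only the
computation of the Souslin number changes. Lemma~\ref{cc} with
$\mu=\lambda$ gives $S(X,\sU)\leq\lambda$, while the fibres of the new
functions $g_t$ give $\tau$ disjoint nonempty open sets whenever
$2\leq\tau<\lambda$. So $S(X,\sU)=\lambda$.
}
\end{remarks}

\section{A Question}

Maximal resolvability of $(X,\sT)$ was used just once, to obtain from
Lemma~\ref{exist} as many coordinates as $W$ has subsets, with all cells
of size at least $|W|$. Our argument does not show whether less would
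do, and so it does not settle the following question of Comfort and
Hu~\cite{ch}(3.5).

\begin{question}
{\rm
Does item ($i=2$) of Theorem~\ref{main} remain true, say for
$\kappa'<|X|=\kappa$ and with $S(X,\sU_2)$ required only to be at most
$\kappa'$, when $(X,\sT)$ is assumed to be $\kappa'$-resolvable in place
of maximally resolvable?
}
\end{question}

\end{document}
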